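\documentclass[reqno,11pt]{amsart}
\usepackage{esint,amssymb,amsmath}
\usepackage[left=1.2in,right=1.2in,bottom=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

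\title[Convolution operators and stable Lipschitz regularity]{Convolution operators and stable Lipschitz regularity in multiscale homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the interior Lipschitz estimate for $-\dv(A\na u)=0$ under a linear condition on the elliptic matrix $A$: the integrals $\int Ak$ are bounded over all kernels $k$ whose convolution norm on $L^p$ is at most $p$ for every $p\ge2$. No periodicity and no modulus of continuity are assumed, and the growth rate $p$ is optimal. The condition holds, uniformly in the scales, for Dini continuous multiscale periodic matrices, and it is preserved by summable superposition. The Lipschitz estimate is therefore stable with respect to the number of superposed scales as well as their ratios. The condition also holds in the Fig\`a-Talamanca--Herz algebra of every exponent $1<p<\infty$. The proof approximates $A$ by averages of stationary fields under measures of bounded relative entropy, and controls their correctors through the Kato square root estimate.
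\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
We are concerned with gradient bounds for
\begin{equation}\label{eq.main}
-\dv(A\na u)=0\qquad\text{in }B_1\subset\R^d
\end{equation}
that survive when $A$ oscillates on many unrelated scales. The model is
\begin{equation}\label{eq.model}
A(x)=\mathbf A(x,x/\e_1,\dots,x/\e_n),
\end{equation}
where $\mathbf A$ is elliptic, H\"older continuous, and $1$-periodic in its last $n$ arguments.

For $\mathbf A(x/\e)$ the uniform Lipschitz estimate is due to Avellaneda and Lin \cite{AL}. Niu, Shen and Xu \cite{NSX} extended it to well-separated scales. Niu and Zhuge \cite[Theorem 1.1]{NZ} removed the separation at a small cost in the exponent: for each $\alpha<1$, solutions satisfy a $C^\alpha$ estimate independent of $(\e_1,\dots,\e_n)\in(0,1]^n$. They called such an estimate \emph{stable} and asked whether the Lipschitz estimate is stable too. Stable $W^{1,p}$ estimates followed in \cite{NZ2}, and the separation needed for the Lipschitz estimate was much reduced for analytic coefficients in \cite{NXZ}. The question was recently answered by Niu, Wang, Xu and Zhuge \cite{NWXZ}. They proved the Lipschitz estimate for $A(x)=G(Mx)$, with $G$ H\"older continuous on the torus $\T^N$, uniformly in the matrix $M\in\R^{N\times d}$.

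The proof in \cite{NWXZ} counts the dyadic shells occupied by the frequencies $M^Tz$, $z\in\Z^N$, and its constant depends on $N$. It gives no bound uniform in $n$ for a superposition
\begin{equation}\label{eq.super}
A(x)=\sum_{i=1}^n c_i\,G_i(x/\e_i),\qquad \sum_{i=1}^n|c_i|\le1,
\end{equation}
even if the periodic matrices $G_i$ are bounded in $C^\gamma$. Series $\sum_\ell B_\ell(x,x/\e_1,\dots,x/\e_\ell)$ with infinitely many scales were studied by Shen, Xu and Zhuge \cite{SXZ}. Their Lipschitz estimate requires separated scales and $\sum_\ell \ell^{1+\rho}\delta_\ell<\infty$ for some $\rho>0$, where $\delta_\ell$ bounds $B_\ell$ and its first derivatives.

Here we replace periodicity, smoothness and the number of scales by a single norm of $A$. This norm is bounded uniformly on \eqref{eq.model}, and hence on \eqref{eq.super} by the triangle inequality. It is also finite for many coefficients with no periodic structure.

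\subsection{Assumptions and main results}
Let $d\ge2$. For a real kernel $k\in L^1(\R^d)$, write $\norm{k}_{p\to p}$ for the norm of $f\mapsto k*f$ on $L^p(\R^d)$. Matrices carry the operator norm. We make two assumptions on the measurable, possibly nonsymmetric matrix $A:B_1\to\R^{d\times d}$.
\begin{itemize}
\item Ellipticity: for some $\Lambda\in(0,1]$,
\begin{equation}\label{ellipticity}
A(x)\xi\cdot\xi\ge\Lambda|\xi|^2,\qquad |A(x)|\le\Lambda^{-1}\qquad(x\in B_1,\ \xi\in\R^d).
\end{equation}
\item Convolution condition: for some $K<\infty$ and all $k\in C_c^\infty(B_1)$,
\begin{equation}\label{convolution}
\Big|\int_{B_1}A(x)k(x)\,dx\Big|\le K\sup_{2\le p<\infty}\frac{\norm{k}_{p\to p}}{p}.
\end{equation}
\end{itemize}
The least $K$ in \eqref{convolution} is a norm, which we denote by $[A]$. Since $|\int k|\le\norm{k}_{2\to2}$, we have $[I]\le2$.

\begin{theorem}\label{thm.main}
Assume \eqref{ellipticity} and \eqref{convolution}. Every weak solution $u\in H^1(B_1)$ of \eqref{eq.main} satisfies
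\begin{equation}\label{est.main}
\norm{\na u}_{L^\infty(B_{1/2})}\le e^{C(1+[A])^2}\norm{u}_{L^2(B_1)},
\end{equation}
where $C$ depends only on $d$ and $\Lambda$.
\end{theorem}

Calder\'on--Zygmund operators have norm $O(p)$ on $L^p$. Thus \eqref{convolution} asks that $A$ be bounded against every kernel obeying the same $L^p$ bounds as a singular integral. No smallness of $[A]$ is required.

Suppose, for instance, that $|\int Ak|\le K\norm{k}_{p\to p}$ for one exponent $p\in(1,\infty)$. Then $[A]\le\max\{p,p'\}K$, because $\norm{k}_{p\to p}=\norm{k}_{p'\to p'}$. This covers all matrices whose entries agree in $B_1$ with elements of the Fig\`a-Talamanca--Herz algebra \cite{FT,Herz}, that is, with series
\[
\sum_i v_i*w_i,\qquad \sum_i\norm{v_i}_{L^p}\norm{w_i}_{L^{p'}}<\infty .
\]
For $p=2$ these are the absolutely convergent Fourier integrals. That class does not contain the H\"older class \eqref{eq.model}, which is reached only through large $p$. At $p=1$ and $p=\infty$ the hypothesis says merely that $A$ is bounded, and the conclusion is false.

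We now return to multiscale coefficients. For a continuous matrix $G$ on $\T^N=\R^N/\Z^N$, put $\mu_G(t)=\sup\{|G(y)-G(y')|:|y-y'|_\infty\le t\}$.

\begin{theorem}\label{thm.multi}
Let $A(x)=\sum_{i\ge1}G_i(M_ix)$, where $G_i\in C(\T^{N_i};\R^{d\times d})$, the matrices $M_i\in\R^{N_i\times d}$ are arbitrary, and
\begin{equation}\label{cond.sum}
K:=\sum_{i\ge1}\Big(\norm{G_i}_\infty+N_i\int_0^1\mu_{G_i}(t)\,\frac{dt}{t}\Big)<\infty .
\end{equation}
Then $[A]\le CK$ with an absolute constant $C$. Consequently, if the sum $A$ satisfies \eqref{ellipticity}, then \eqref{est.main} holds with $K$ in place of $[A]$.
\end{theorem}

The matrix \eqref{eq.model} is a single term of such a series; see Remark \ref{rmk.model}. So Theorem \ref{thm.multi} contains \cite[Theorem 1.1]{NZ} and its endpoint $\alpha=1$ from \cite{NWXZ}. For \eqref{eq.super} it gives a constant independent of $n$ and of the $\e_i$. Neither the terms nor the partial sums need be elliptic.

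Our last result shows that the weight $p$ in \eqref{convolution} is exactly the right one. Given $\varphi:[2,\infty)\to[1,\infty)$, define $[A]_\varphi$ by putting $\varphi(p)$ in the denominator of \eqref{convolution}.

\begin{theorem}\label{thm.sharp}
Ellipticity and a bound on $[A]_\varphi$ imply a uniform Lipschitz estimate if and only if $\inf_p\varphi(p)/p>0$. More precisely, if the infimum is zero, there are smooth symmetric matrices $A_n$ with $\frac12I\le A_n\le I$, and corresponding solutions $u_n$ of \eqref{eq.main}, such that
\[
[A_n-I]_\varphi\to0,\qquad |u_n|\le1,\qquad|\na u_n(0)|\to\infty .
\]
Moreover, for all large $K$ the best constant in the Lipschitz estimate on the class $\Lambda=\frac12$, $[A]\le K$ is at least $e^{cK}$, with $c=c(d)>0$.
\end{theorem}

We work with a single equation. No maximum principle is used, and the proofs of Theorems \ref{thm.main} and \ref{thm.multi} apply to systems satisfying \eqref{ellipticity}, with \cite{AHMT} in place of \cite{AHLMT}.

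\subsection{Main ingredients of the proofs}
The proof of Theorem \ref{thm.main} has three parts.

First we turn \eqref{convolution} into a representation. By duality, $A$ is a limit of functions
\begin{equation}\label{eq.tilt.intro}
x\mapsto\EE_\QQ\big[a(x,\omega)\big],
\end{equation}
where $a$ is a bounded random field, stationary under a probability $\PP$, and $\QQ$ has bounded entropy relative to $\PP$. The link between the growth $O(p)$ and entropy is the one familiar from Yano's extrapolation theorem \cite{Yano}. The field obtained in this way is not elliptic, but we can make it elliptic by increasing the entropy. This step resembles the Bernoulli factories of \cite{NP} and uses Richardson extrapolation in the sample size, as in \cite{LePa}.

Next we consider the regularized correctors of $a(\cdot,\omega)$ at all dyadic scales. The field $a$ is merely measurable and no mixing is assumed, so we have no rate of homogenization for it. Nevertheless the Kato square root estimate \cite{AHLMT} shows that sums of these correctors over scales lie in BMO. They are then exponentially integrable under $\PP$, which makes the $\QQ$-averages of the correctors summable over the scales. For the fluxes, square summability is enough. It comes from entropy increments along the heat flow, an argument known from the study of harmonic functions; compare \cite{BDKY}.

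Finally we pass from averages of correctors to the corrector of the average \eqref{eq.tilt.intro}. We replace the average by an empirical mean of $\ell$ samples, as Croot and Sisask \cite{CS} do for convolutions. The expectation of each term of the Neumann series is a polynomial in $1/\ell$, and Markov's inequality controls its value at $\ell=\infty$. This use of Markov's inequality is borrowed from \cite{CGTV}.

The Lipschitz estimate then follows from a one-step improvement by $H$-compactness, as in \cite{AL,NZ}, and an excess iteration in the manner of \cite{AS,Shen}. Regularized correctors and errors that are summable but not monotone in the scale are also central in \cite{NWXZ}.

\subsection{An open question}
Theorems \ref{thm.main} and \ref{thm.sharp} place the best constant between $e^{c[A]}$ and $e^{C[A]^2}$ for large $[A]$, and we have not closed this gap. The square enters only through Lemma \ref{lem.reduce}.

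\textbf{Open question:} Is \eqref{est.main} true with the constant $e^{C(1+[A])}$?

\subsection{Organization of the paper}
Section \ref{sec.tilt} establishes the representation. Section \ref{sec.lip} proves Theorem \ref{thm.main}, assuming the corrector estimates of Theorem \ref{thm.sum}. Theorems \ref{thm.multi} and \ref{thm.sharp} are proved in Section \ref{sec.multi}, and Theorem \ref{thm.sum} in Section \ref{sec.corr}.

\section{Tilted averages and amplitude reduction}\label{sec.tilt}

A \emph{flow} is a probability space $(\Omega,\PP)$ with a jointly measurable, measure-preserving action $(\tau_x)_{x\in\R^d}$. Ergodicity is not assumed. A \emph{tilt} is a probability measure $\QQ=q\,\PP$, and its entropy is $\Ent(q)=\int q\log q\,d\PP\ge0$.

\begin{definition}
For $\lambda,h\ge0$, let $\cE(\lambda,h)$ be the set of functions on $\R^d$ of the form
\begin{equation}\label{def.E}
g(x)=\int_\Omega V(\tau_x\omega)\,q(\omega)\,d\PP(\omega),\qquad |V|\le\lambda,\quad\Ent(q)\le h,
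\end{equation}
for some flow, some tilt and some measurable $V$. The values are real numbers or real matrices, according to the context.
\end{definition}

The class $\cE(\lambda,h)$ is invariant under $x\mapsto x_0+rx$ for all real $r\ne0$, and $c\,\cE(\lambda,h)\subset\cE(|c|\lambda,h)$. The product $(\Omega^\ell,\PP^{\otimes\ell})$ with the diagonal action is a flow, on which $\QQ^{\otimes\ell}$ has entropy $\ell\Ent(q)$. We shall also use the following rule for finite or countable sums:
\begin{equation}\label{sumrule}
g_i\in\cE(\lambda_i,h_i),\quad\sum_i\lambda_i\le\lambda
\quad\Longrightarrow\quad
\sum_ig_i\in\cE\Big(\lambda,\frac1\lambda\sum_i\lambda_ih_i\Big).
\end{equation}
To see it, take the disjoint union of the flows with $\lambda_i>0$. Give the $i$th one mass $\lambda_i/\lambda$, and set $V=\lambda V_i/\lambda_i$ and $q=q_i$ on it. Put the remaining mass on a fixed point where $V=0$ and $q=1$. In particular, $\cE(\lambda,h)$ is convex.

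The goal of this section is the following theorem.

\begin{theorem}\label{thm.rep}
Let $0<\kappa_0<\kappa<1$. Let $b:B_1\to\R^{d\times d}$ be measurable, with $|b|\le\kappa_0$ and $[b]<\infty$. Then $b$ is the limit in $L^2(B_1)$ of a sequence in $\cE(\kappa,C(1+[b])^2)$, where $C=C(d,\kappa_0,\kappa)$.
\end{theorem}

We need two lemmas. The first represents convolutions.

\begin{lemma}\label{lem.conv}
Let $v,w$ be real integrable simple functions on $\R^d$ and let $2\le p<\infty$. Then $g(x)=\int v(x+y)w(y)\,dy$ belongs to $\cE(6p\norm{v}_{L^p}\norm{w}_{L^{p'}},1)$.
\end{lemma}

\begin{proof}
Suppose first that $|v|=1_E$ and $|w|=1_F$, where $E$ and $F$ have positive finite measure. Interchanging $v$ and $w$ replaces $g(x)$ by $g(-x)$, so we may assume $|F|\le|E|$.

Let $\PP$ be the law of the Poisson process on $\R^d\times\{-1,1\}$ with intensity $(2|E|)^{-1}dy$ on each copy of $\R^d$. Let $\tau_x$ move all points by $x$. The number of points over $E$ has mean $1$. Put $V(\omega)=s\,v(y)$ if $(y,s)$ is the only point of $\omega$ over $E$, and $V(\omega)=0$ if the number of points over $E$ is not one.

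Let $n(\omega)$ count the points in $\{(y,w(y)):y\in F\}$. This is a Poisson variable with mean $|F|/(2|E|)$. Set $q=n/\EE_\PP n$. By Jensen's inequality,
\[
\Ent(q)\le\log\int q^2\,d\PP=\log\big(1+2|E|/|F|\big)=:h .
\]
By the Mecke formula \cite[Theorem 4.1]{LP}, $\QQ=q\,\PP$ is the law of the process with one additional independent point $(Y,w(Y))$, where $Y$ is uniform in $F$.

Condition on $Y$. If $Y+x\in E$, the shifted additional point is alone over $E$ with probability $e^{-1}$. If $Y+x\notin E$, then $V(\tau_x\omega)$ has mean zero by the symmetry of the signs. Hence $\EE_\QQ V(\tau_x\omega)=g(x)/(e|F|)$. So $g\in\cE(\lambda,h)$ with $\lambda=e|F|$, and
\begin{equation}\label{est.cost}
\lambda(1+h)\le3|F|\Big(2+\log\frac{|E|}{|F|}\Big)
=3\int_0^\infty\min\Big\{1,\frac{|E|}z\Big\}\min\Big\{1,\frac{|F|}z\Big\}\,dz .
\end{equation}

In general, write $v=\sum_i\alpha_i\sgn(v)1_{E_i}$ as a finite sum, with $\alpha_i>0$ and $E_i$ the superlevel sets of $|v|$. If $v^*$ is the decreasing rearrangement of $|v|$, then
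\[
\sum_i\alpha_i\min\{1,|E_i|/z\}=\frac1z\int_0^zv^*=:v^{**}(z).
\]
Decompose $w$ in the same way. Then $g$ is a finite sum of functions in classes $\cE(\lambda_{ij},h_{ij})$. By \eqref{est.cost} and the inequalities of H\"older and Hardy,
\[
\sum_{i,j}\lambda_{ij}(1+h_{ij})\le3\int_0^\infty v^{**}w^{**}\,dz\le3p'p\,\norm{v}_{L^p}\norm{w}_{L^{p'}} .
\]
Since $p'\le2$, the lemma follows from \eqref{sumrule}.
\end{proof}

The second lemma lowers the amplitude at the expense of the entropy.

\begin{lemma}\label{lem.reduce}
Let $\Pi\in C_c^\infty(\R^{d\times d};\R^{d\times d})$ with $\sup|\Pi|<\kappa$. If $g\in\cE(\lambda,h)$ and $\lambda\ge1$, then $\Pi(g)\in\cE(\kappa,C\lambda^2h)$, where $C$ depends only on $\Pi$ and $\kappa$.
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge\lambda^2$ and matrices $X=(X_1,\dots,X_{4\ell})$ with $|X_i|\le\lambda$ and mean $\bar X$. For $r\in\{\ell,2\ell,4\ell\}$, choose a subset $S$ of $r$ indices uniformly at random. Let $\bar X_S$ be the mean of the $X_i$ over $S$, and let $\Pi_r(X)$ be the expectation of $\Pi(\bar X_S)$.

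The difference $\bar X_S-\bar X$ has mean zero and covariance $(\frac1r-\frac1{4\ell})\Sigma$, where $\Sigma=\frac1{4\ell-1}\sum_i(X_i-\bar X)^{\otimes2}$. Its third absolute moment is at most $C\lambda^3r^{-3/2}$, by Hoeffding's inequality for sampling without replacement \cite[Section 6]{Ho}. Taylor's formula gives
\[
\Pi_r(X)=\Pi(\bar X)+\frac12\Big(\frac1r-\frac1{4\ell}\Big)D^2\Pi(\bar X):\Sigma+O(\lambda^3\ell^{-3/2}).
\]
Therefore, for every $X$,
\begin{equation}\label{est.rich}
|\Pi_{2\ell}-\Pi_\ell|\le C\lambda^2/\ell,\qquad
|2\Pi_{4\ell}-3\Pi_{2\ell}+\Pi_\ell|\le C(\lambda^2/\ell)^{3/2}.
\end{equation}

Represent $g$ as in \eqref{def.E}, and define
\[
g_r(x)=\int\Pi\Big(\frac1r\sum_{i=1}^rV(\tau_x\omega_i)\Big)\,d\QQ^{\otimes r}.
\]
For $r\in\{\ell,2\ell,4\ell\}$, this equals the integral of $\Pi_r(V(\tau_x\omega_1),\dots,V(\tau_x\omega_{4\ell}))$ against $\QQ^{\otimes4\ell}$. Hence $g_\ell\in\cE(\sup|\Pi|,\ell h)$ and, by \eqref{est.rich},
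\[
g_{2\ell}-g_\ell\in\cE(C\lambda^2/\ell,4\ell h),\qquad
2g_{4\ell}-3g_{2\ell}+g_\ell\in\cE\big(C(\lambda^2/\ell)^{3/2},4\ell h\big).
\]
The law of large numbers gives $g_r\to\Pi(g)$ pointwise. Take $\ell_i=2^i\lceil C_0\lambda^2\rceil$ with $C_0\ge1$. Telescoping $2g_{2\ell}-g_\ell$, we obtain
\[
\Pi(g)=g_{\ell_0}+2(g_{2\ell_0}-g_{\ell_0})+\sum_{i\ge0}\big(2g_{4\ell_i}-3g_{2\ell_i}+g_{\ell_i}\big).
\]
The amplitudes add up to at most $\sup|\Pi|+C/C_0$, which is less than $\kappa$ once $C_0$ is fixed large enough. The products of amplitude and entropy add up to at most $C\lambda^2h\sum_{i\ge0}2^{-i/2}$. Now apply \eqref{sumrule}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rep}]
Let $\mathcal A$ be the set of functions $p^{-1}\int v(x+y)w(y)\,dy$, where $p\ge2$ and $v,w$ are simple functions in the unit balls of $L^p$ and $L^{p'}$. For $k\in L^2(B_1)$,
\[
\sup_{g\in\mathcal A}\int_{B_1}gk=\sup_{p\ge2}p^{-1}\norm{k}_{p\to p}.
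\]
Since $\norm{k}_{p\to p}\le\norm{k}_{L^1}$, the inequality \eqref{convolution} for $b$ extends by density to all such $k$. By the Hahn--Banach theorem, each entry of $b$ lies in the closed convex hull of $[b]\mathcal A$ in $L^2(B_1)$. Lemma \ref{lem.conv} and \eqref{sumrule} then give matrices $g_n\in\cE(1+6d^2[b],1)$ that converge to $b$ in $L^2(B_1)$.

Choose a smooth compactly supported $\Pi$ with $\sup|\Pi|<\kappa$ and $\Pi(X)=X$ for $|X|\le\kappa_0$. Then $\Pi(g_n)\to\Pi(b)=b$ in $L^2(B_1)$, and Lemma \ref{lem.reduce} applies to each $g_n$.
\end{proof}

\section{Stable Lipschitz estimate}\label{sec.lip}

In this section and in Section \ref{sec.corr}, constants depend only on $d$ and $\kappa\in(0,1)$. Theorem \ref{thm.main} will follow from Theorem \ref{thm.rep} and the next result.

\begin{theorem}\label{thm.entropy}
Let $b\in\cE(\kappa,h)$ and $a=I-b$. If $u\in H^1(B_1)$ solves $-\dv(a\na u)=0$, then
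\[
\norm{\na u}_{L^\infty(B_{1/2})}\le e^{C(1+h)}\norm{u}_{L^2(B_1)}.
\]
\end{theorem}

We first introduce the correctors. Let $b$ be any measurable matrix field on $\R^d$ with $|b|\le\kappa$, and put $a=I-b$. For later use we allow complex entries. Let $t>0$, $y\in\R^d$, $\delta=(1-\kappa)/2$ and $w(x)=e^{-\delta|x-y|/t}$. The form
\[
(\chi,\phi)\mapsto\int t^{-2}\chi\bar\phi\,w+a\na\chi\cdot\na(\bar\phi\,w)
\]
is coercive on $H^1(w\,dx)$, because $|a|\le2$ and $|\na w|\le\delta w/t$. Hence for $F\in L^2(w\,dx)$ the equation
\begin{equation}\label{eq.massive}
t^{-2}\chi-\dv(a\na\chi)=\dv F\qquad\text{in }\R^d
\end{equation}
has a unique solution in $H^1(w\,dx)$, and
\begin{equation}\label{est.weight}
\int\big(t^{-2}|\chi|^2+|\na\chi|^2\big)w\le C\int|F|^2w .
\end{equation}
By uniqueness, the solution for a bounded $F$ does not depend on $y$ or on the choice of $\kappa$.

Put $t_j=2^{-j}$ for $j\in\Z$. For $\xi\in\R^d$, let $\chi_j$ solve \eqref{eq.massive} with $t=t_j$ and $F=a\xi$, and let $\sigma_j=a(\xi+\na\chi_j)$ be its flux. These functions are linear in $\xi$, and translating $b$ translates them. They satisfy
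\begin{equation}\label{est.local}
\dv\sigma_j=t_j^{-2}\chi_j,\qquad
\sup_y\fint_{B_{t_j}(y)}\big(t_j^{-2}|\chi_j|^2+|\na\chi_j|^2+|\sigma_j|^2\big)\le C|\xi|^2 .
\end{equation}

Write $\norm{v}_r=r^{-1}(\fint_{B_r}|v|^2)^{1/2}$. Let $\Gamma_j$ be the centered Gaussian density with covariance $t_j^2I$. Let $\gamma_j$ be the centered Gaussian measure with covariance $3t_j^2I$, and put $\Var_j(f)=\int|f-\int f\,d\gamma_j|^2\,d\gamma_j$. We measure the size of the corrector and the weak oscillation of the flux by
\[
\theta_j=\sum_{\xi}\norm{\chi_j}_{t_j},\qquad
\eta_j=\Big(\sum_{\xi}\Var_j(\Gamma_j*\Gamma_j*\sigma_j)\Big)^{1/2},
\]
where $\xi$ runs over the standard basis of $\R^d$.

\begin{theorem}\label{thm.sum}
If $b\in\cE(\kappa,h)$, then $\sum_{j\in\Z}\theta_j\le C(1+h)$ and $\sum_{j\in\Z}\eta_j^2\le Ch$.
\end{theorem}

The proof is given in Section \ref{sec.corr}. We also recall two facts about $H$-convergence \cite[Theorem 6.5 and Lemma 10.3]{Tartar}. A uniformly elliptic sequence $a^n$ on $B_1$ has a subsequence that $H$-converges to a matrix $a^*$, whose ellipticity constants depend only on those of the sequence. Along it, if $v^n\rightharpoonup v$ in $H^1_{\rm loc}$ and $\dv(a^n\na v^n)$ converges strongly in $H^{-1}_{\rm loc}$, then $a^n\na v^n\rightharpoonup a^*\na v$ in $L^2_{\rm loc}$.

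\begin{proof}[Proof of Theorem \ref{thm.entropy}]
Let $H(v;r)$ be the minimum of $\norm{v-P}_r$ over affine functions $P$.

\textbf{Step 1: One-step improvement.}
We claim that there are an integer $s\ge2$ and $\delta_0>0$ with the following property. If $b$ is real, $|b|\le\kappa$ and $\theta_j+\eta_j\le\delta_0$, then every solution $v$ of $\dv(a\na v)=0$ in $B_{t_j}$ satisfies
\begin{equation}\label{est.onestep}
H(v;t_{j+s})\le\tfrac12\norm{v}_{t_j}.
\end{equation}
By scaling we may take $j=0$. Using the interior $C^2$ estimate, fix $s$ so that \eqref{est.onestep} holds with $\frac14$ in place of $\frac12$ for all constant matrices with the ellipticity constants of an $H$-limit.

If no $\delta_0$ works, there are matrices $a^n$ with $\theta_0^n+\eta_0^n\to0$ and solutions $v^n$ with $\norm{v^n}_1=1$ and $H(v^n;t_s)>\frac12$. Pass to a subsequence along which $a^n$ $H$-converges to $a^*$ in $B_1$ and, for each basis vector $\xi$, $\sigma_0^n\rightharpoonup\sigma$ in $L^2_{\rm loc}(\R^d)$.

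By \eqref{est.local}, the functions $\Gamma_0*\Gamma_0*\sigma_0^n$ are uniformly bounded and converge pointwise to $\Gamma_0*\Gamma_0*\sigma$. The limit is constant because $\eta_0^n\to0$. Since $\sigma$ is tempered and $\widehat\Gamma_0$ has no zeros, $\sigma$ is constant. On the other hand, $\theta_0^n\to0$ gives
\[
\xi\cdot x+\chi_0^n\rightharpoonup\xi\cdot x\ \text{ in }H^1(B_1),\qquad\dv\sigma_0^n=\chi_0^n\to0\ \text{ in }L^2(B_1).
\]
Thus $\sigma=a^*\xi$ in $B_1$, and $a^*$ is a constant matrix.

By the Caccioppoli inequality, a subsequence of $v^n$ converges weakly in $H^1_{\rm loc}(B_1)$ and strongly in $L^2(B_{1/2})$. The limit $v$ solves $\dv(a^*\na v)=0$ and has $\norm{v}_1\le1$ and $H(v;t_s)\ge\frac12$. This contradicts the choice of $s$.

\textbf{Step 2: Excess decay at every scale.}
For $j\ge0$, put $H_j=H(u;t_j)$, let $P_j$ be the minimizing affine function, and let $E_j=(\fint_{B_{t_j}}|\na u|^2)^{1/2}$. The Poincar\'e and Caccioppoli inequalities and the equivalence of norms on affine functions give
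\begin{equation}\label{est.basic}
\begin{gathered}
H_j+|\na P_j|\le CE_j,\qquad E_{j+1}\le C(H_j+|\na P_j|),\\
H_{j+1}+|\na P_{j+1}-\na P_j|\le CH_j .
\end{gathered}
\end{equation}
We show that for all $j\ge0$,
\begin{equation}\label{est.decay}
H_{j+s}\le\tfrac12H_j+C(\theta_j+\eta_j^2)E_j .
\end{equation}
If $\theta_j+\eta_j>\delta_0$, then $\theta_j+\eta_j^2$ is bounded below and \eqref{est.decay} follows from \eqref{est.basic}. Otherwise, let $\chi_j$ be the corrector for $\xi=\na P_j$, and let $z\in H_0^1(B_{t_j})$ solve $-\dv(a\na z)=t_j^{-2}\chi_j$. The energy estimate gives
\[
\norm{\chi_j}_{t_j}+\norm{z}_{t_j}\le C\theta_j|\na P_j|\le C\theta_jE_j .
\]
By \eqref{est.local}, $v=u-P_j-\chi_j-z$ solves $\dv(a\na v)=0$ in $B_{t_j}$. So \eqref{est.onestep} yields
\[
H_{j+s}\le H(v;t_{j+s})+\norm{\chi_j+z}_{t_{j+s}}\le\tfrac12H_j+C\theta_jE_j .
\]

\textbf{Step 3: Iteration.}
Put $\alpha_j=\theta_j+\eta_j^2$. Summing \eqref{est.decay} and absorbing the first term on the right, we find
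\[
\sum_{j=0}^nH_j\le CE_0+C\sum_{j=0}^n\alpha_jE_j .
\]
By \eqref{est.basic}, $E_{n+1}\le C|\na P_0|+C\sum_{j\le n}H_j$, so $E_{n+1}$ obeys the same bound. The discrete Gronwall inequality and Theorem \ref{thm.sum} give
\[
\sup_nE_n\le CE_0\exp\Big(C\sum_j\alpha_j\Big)\le e^{C(1+h)}E_0 .
\]
The class $\cE(\kappa,h)$ is invariant under translations and dilations, so this estimate also holds in $B_{1/4}(x_0)$ for each $x_0\in B_{1/2}$. Lebesgue's differentiation theorem and the Caccioppoli inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $b=I-\Lambda^3A$. By \eqref{ellipticity}, $|b\xi|^2\le(1-\Lambda^4)|\xi|^2$, so $|b|\le\kappa_0:=1-\Lambda^4/2$. Also $[b]\le2+[A]$. Take $\kappa=(1+\kappa_0)/2$, and let $b_n\in\cE(\kappa,C(1+[A])^2)$ be the sequence from Theorem \ref{thm.rep}. We may assume that $b_n\to b$ a.e.\ in $B_1$.

Let $u_n\in u+H_0^1(B_1)$ solve $\dv((I-b_n)\na u_n)=0$. By dominated convergence,
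\[
\norm{\na(u_n-u)}_{L^2(B_1)}\le C\norm{(b_n-b)\na u}_{L^2(B_1)}\to0 .
\]
Apply Theorem \ref{thm.entropy} to $u_n$ and let $n\to\infty$.
\end{proof}

\begin{remark}
A right-hand side $f+\dv F$, with $f\in L^r$ for some $r>d$ and $F\in C^\gamma$, can be added to the equation for $z$ in Step 2. Then \eqref{est.decay} and the Caccioppoli inequality acquire a summable term $Ct_j^{\alpha}(\norm{f}_{L^r}+\norm{F}_{C^\gamma})$, where $\alpha=\min\{1-d/r,\gamma\}$. So \eqref{est.main} holds with these two norms added to $\norm{u}_{L^2(B_1)}$.
\end{remark}

\section{Multiscale coefficients and sharpness}\label{sec.multi}

\subsection{Superposition of arbitrary scales}
The frequency matrices disappear from the estimates through the transference principle \cite{CW}.

\begin{proof}[Proof of Theorem \ref{thm.multi}]
The norm $[\,\cdot\,]$ is subadditive on uniformly convergent series, so it is enough to treat one term $G(Mx)$, with $G$ defined on $\T^N$.

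For $k\in C_c^\infty(B_1)$ and a continuous scalar function $f$ on $\T^N$, put $Tf(y)=\int k(x)f(y+Mx)\,dx$. Then
\begin{equation}\label{est.transfer}
\norm{Tf}_{L^p(\T^N)}\le\norm{k}_{p\to p}\norm{f}_{L^p(\T^N)}.
\end{equation}
Indeed, for every $y$ and $R$,
\[
\int_{B_R}|Tf(y+Mx)|^p\,dx\le\norm{k}_{p\to p}^p\int_{B_{R+1}}|f(y+Mx)|^p\,dx .
\]
Integrating in $y$ and letting $R\to\infty$ gives \eqref{est.transfer}.

For $\ell\ge0$, let $S_\ell f(y)$ be the mean of $f$ over $y+[0,2^{-\ell}]^N$. By H\"older's inequality and \eqref{est.transfer},
\[
\Big|\int k(x)\,S_\ell f(Mx)\,dx\Big|=|S_\ell Tf(0)|\le2^{\ell N/p}\norm{k}_{p\to p}\norm{f}_\infty .
\]
The choice $p=2+\ell N$ gives
\begin{equation}\label{est.piece}
[S_\ell f(M\cdot)]\le2(2+\ell N)\norm{f}_\infty .
\end{equation}
The same bound holds for matrices $f$, as one sees by pairing with two unit vectors.

Write $\mu=\mu_G$. Let $\ell_i$ be the least integer $\ell\ge0$ with $\mu(2^{-\ell})\le2^{-i}\mu(1)$. Then $\ell_0=0$ and $\norm{G-S_{\ell_i}G}_\infty\le2^{-i}\mu(1)$. Since the operators $S_\ell$ commute,
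\[
G=S_0G+\sum_{i\ge0}\Big\{S_{\ell_{i+1}}(G-S_{\ell_i}G)-S_{\ell_i}(G-S_{\ell_{i+1}}G)\Big\}.
\]
By \eqref{est.piece} and $\mu(1)\le2\norm{G}_\infty$,
\[
[G(M\cdot)]\le C\norm{G}_\infty+CN\sum_{i\ge0}2^{-i}\mu(1)\,\ell_i .
\]
Now $\ell_i$ is the number of $\ell\ge0$ with $\mu(2^{-\ell})>2^{-i}\mu(1)$. Interchanging the sums and using $\mu(1)=\mu(1/2)$, we obtain
\[
\sum_{i\ge0}2^{-i}\mu(1)\,\ell_i\le2\sum_{\ell\ge0}\mu(2^{-\ell})\le C\int_0^1\mu(t)\,\frac{dt}t .
\]
This proves $[A]\le CK$. The Lipschitz estimate follows from Theorem \ref{thm.main}.
\end{proof}

\begin{remark}\label{rmk.model}
To include the slow variable of \eqref{eq.model}, take a $1$-periodic Lipschitz map $\psi:\R^d\to\overline{B_1}$ with $\psi(y)=4y$ for $|y|\le1/4$. In $B_1$ the matrix \eqref{eq.model} equals $G(Mx)$, where
\[
G(y_0,\dots,y_n)=\mathbf A(\psi(y_0),y_1,\dots,y_n),\qquad Mx=(x/4,x/\e_1,\dots,x/\e_n).
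\]
For the series of \cite{SXZ}, the $\ell$th term has $N=d(\ell+1)$ and $\mu(t)\le C\delta_\ell\min\{1,(\ell+1)t\}$. Thus \eqref{cond.sum} holds for arbitrary scales as soon as $\sum_\ell(\ell+1)\log(\ell+2)\,\delta_\ell<\infty$.
\end{remark}

\subsection{Optimality of the weight}
We use a smoothed form of Meyers' radial example \cite{Meyers}.

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
If $\varphi(p)\ge cp$ for all $p$, then $[A]\le c^{-1}[A]_\varphi$ and Theorem \ref{thm.main} applies.

For the other assertions, let $0<s\le1/8$ and $0<\rho<1$. Write $r=|x|$ and $\vartheta=r^2/(r^2+\rho^2)$, and define
\[
u(x)=\frac{x_1}{(r^2+\rho^2)^{s/2}},\qquad
A(x)=I-\frac{s\,(d+2-(s+2)\vartheta)}{d-1}\,\frac{r^2I-x\otimes x}{r^2+\rho^2}.
\]
The matrix $A$ is smooth and symmetric. Its radial eigenvalue is $1$, and its tangential eigenvalue is
\[
\beta=1-\frac{s\vartheta\,(d+2-(s+2)\vartheta)}{d-1}\in[1-4s,1].
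\]
Moreover $|A-I|+\rho|\na A|\le Cs$. For $\phi(r)=(r^2+\rho^2)^{-s/2}$ we have $r\phi'=-s\vartheta\phi$ and $r^2\phi''=(s(s+2)\vartheta^2-s\vartheta)\phi$. Hence
\[
\dv(A\na u)=\frac{x_1}{r^2}\Big(r^2\phi''+(d+1)r\phi'+(d-1)(1-\beta)\phi\Big)=0 .
\]
Also $|u|\le1$ in $B_1$ and $|\na u(0)|=\rho^{-s}$.

Fix $\zeta\in C_c^\infty(B_2)$ equal to $1$ in $B_1$. For $k\in C_c^\infty(B_1)$, put $f(y)=\int k(x)\,(\zeta(A-I))(x+y)\,dx$. For $p\ge2d$, Morrey's inequality in $B_\rho$ with exponent $2d$, followed by H\"older's inequality, gives
\[
\Big|\int(A-I)k\Big|=|f(0)|\le C\rho^{-d/p}\big(\norm{f}_{L^p}+\rho\norm{\na f}_{L^p}\big)\le Cs\rho^{-d/p}\norm{k}_{p\to p},
\]
with $C=C(d)$. Choosing $\rho=e^{-p}$, we arrive at
\begin{equation}\label{est.example}
[A-I]_\varphi\le Cs\,\varphi(p),\qquad|\na u(0)|=e^{sp}.
\end{equation}

If $\varphi(p_n)/p_n\to0$, then $p_n\to\infty$. Take $s_n=(p_n\varphi(p_n))^{-1/2}$. Then $s_n\varphi(p_n)\to0$ and $s_np_n\to\infty$, which gives the required sequence. Finally, \eqref{est.example} with $\varphi(p)=p$ and $s=1/8$ gives $[A]\le Cp$ and $|\na u(0)|=e^{p/8}$. This is the lower bound $e^{cK}$.
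\end{proof}

\section{Summability of the regularized correctors}\label{sec.corr}

It remains to prove Theorem \ref{thm.sum}. Fix a basis vector $\xi$ and a finite set $J\subset\Z$. No constant below depends on $J$.

\subsection{Exponential integrability}
Let $b$ be a complex matrix field with $|b|\le\kappa$, let $a=I-b$, and let $\cL=-\dv(a\na)$ be the associated maximal accretive operator on $L^2(\R^d)$. We use the solution of the Kato square root problem \cite{AHLMT} in the form of the quadratic estimate proved there:
\begin{equation}\label{est.kato}
\int_0^\infty\norm{t\cL(1+t^2\cL)^{-1}U}_{L^2}^2\,\frac{dt}t\le C\norm{\na U}_{L^2}^2,\qquad U\in H^1(\R^d).
\end{equation}
The constant depends only on $d$ and the ellipticity constants of $a$, hence only on $d$ and $\kappa$.

\begin{lemma}\label{lem.L2}
For $U\in H^1(\R^d)$, put $U_j=(1+t_j^2\cL)^{-1}U$ and $g_j=t_j^{-1}(U_j-U)$. Then
\[
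\int_{\R^d}\Big(\sum_{j\in\Z}|\widehat g_j(\nu)|\Big)^2d\nu\le C\norm{\na U}_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
We have $g_j=-t_j\cL U_j$. For $t\in[t_{j+1},t_j]$, the operator $(1+t^2\cL)(1+t_j^2\cL)^{-1}$ is a convex combination of the identity and a contraction. Hence $\norm{g_j}_{L^2}\le2\norm{t\cL(1+t^2\cL)^{-1}U}_{L^2}$ for these $t$. By \eqref{est.kato}, the numbers $d_j=\norm{g_j}_{L^2}+\norm{g_{j+1}}_{L^2}$ satisfy $\sum_jd_j^2\le C\norm{\na U}_{L^2}^2$.

Put $D_j=U_j-U_{j+1}$. Then
\[
D_j=t_jg_j-t_{j+1}g_{j+1},\qquad\cL D_j=t_{j+1}^{-1}g_{j+1}-t_j^{-1}g_j .
\]
So $\norm{D_j}_{L^2}\le t_jd_j$ and $\norm{\cL D_j}_{L^2}\le2t_j^{-1}d_j$. Pairing $\cL D_j$ with $D_j$ gives $\norm{\na D_j}_{L^2}\le Cd_j$, and therefore $\norm{\cL D_j}_{\dot H^{-1}}\le Cd_j$. By interpolation,
\[
\norm{D_j}_{\dot H^{1/2}}\le Ct_j^{1/2}d_j,\qquad\norm{\cL D_j}_{\dot H^{-1/2}}\le Ct_j^{-1/2}d_j .
\]
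The telescoping series $t_jg_j=\sum_{i\ge j}D_i$ and $t_j^{-1}g_j=\sum_{i<j}\cL D_i$ converge in $L^2$. Thus
\begin{equation}\label{est.half}
t_j^{1/2}\norm{g_j}_{\dot H^{1/2}}+t_j^{-1/2}\norm{g_j}_{\dot H^{-1/2}}\le C\sum_i2^{-|i-j|/2}d_i .
\end{equation}

Let $m_j(\nu)=t_j|\nu|+(t_j|\nu|)^{-1}$. Since $\sum_jm_j^{-1}\le C$, the Cauchy--Schwarz inequality gives $(\sum_j|\widehat g_j|)^2\le C\sum_jm_j|\widehat g_j|^2$. By \eqref{est.half} and Young's inequality on $\Z$, the integral of the right-hand side is at most $C\sum_id_i^2$.
\end{proof}

\begin{lemma}\label{lem.bmo}
For $j\in J$, let $\phi_j$ be supported in $B_{t_j}$, with $\norm{\phi_j}_{L^2}\le|B_{t_j}|^{-1/2}$. Put
\[
Y(x)=\sum_{j\in J}t_j^{-1}\int\phi_j(y)\chi_j(x+y)\,dy,\qquad R=\max_{j\in J}t_j .
\]
Then $\fint_{B_R}e^{c|Y|}\le C$, where $c>0$ and $C$ depend only on $d$ and $\kappa$.
\end{lemma}

\begin{proof}
We first show that $\norm{Y}_{\rm BMO}\le C$. After translating $b$, it suffices to consider a ball $B_r$ centered at the origin. By \eqref{est.local}, the $j$th term of $Y$ has gradient at most $C/t_j$. So the sum of the terms with $t_j>r$ has oscillation at most $C$ in $B_r$.

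For the terms with $t_j\le r$, choose $U\in C_c^\infty(B_{3r})$ with $U=\xi\cdot x$ in $B_{2r}$ and $|\na U|\le C$. Let $g_j$ be as in Lemma \ref{lem.L2}. The difference $\chi_j-t_jg_j$ solves \eqref{eq.massive} with $t=t_j$ and $F=a(\xi-\na U)$. This $F$ is bounded and vanishes in $B_{2r}$. For $x\in B_r$, the estimate \eqref{est.weight} with the weight centered at $x$ gives
\[
\fint_{B_{t_j}(x)}|t_j^{-1}\chi_j-g_j|^2\le Ct_j^{-d}\int_{|z|\ge r}e^{-\delta|z|/t_j}\,dz\le Ce^{-\delta r/(2t_j)}.
\]
Replacing $t_j^{-1}\chi_j$ by $g_j$ in all these terms therefore changes their sum by at most $C$ in $B_r$. Since $|\widehat\phi_j|\le\norm{\phi_j}_{L^1}\le1$, Plancherel's theorem and Lemma \ref{lem.L2} bound the $L^2(\R^d)$ norm of the new sum by $C\norm{\na U}_{L^2}\le Cr^{d/2}$. This proves the BMO bound.

Next, \eqref{est.local} shows that $Y=\dv Z$, where
\[
Z(x)=\sum_{j\in J}t_j\int\phi_j(y)\sigma_j(x+y)\,dy,\qquad|Z|\le CR .
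\]
Hence $|\fint_{B_R}Y|\le C$. The John--Nirenberg inequality completes the proof.
\end{proof}

\subsection{Averages of correctors}
Collect the correctors and fluxes of $b$ into one vector $\bc(b)=(\chi_j,\sigma_j)_{j\in J}$. We view it in the Hilbert space $\mathcal H=\prod_{j\in J}L^2(e^{-|x|/t_j}dx;\mathbb C^{1+d})$, which carries the continuous seminorms
\[
|\bc|_1=\sum_{j\in J}\norm{\chi_j}_{t_j},\qquad
|\bc|_2=\Big(\sum_{j\in J}\Var_j(\Gamma_j*\Gamma_j*\sigma_j)\Big)^{1/2}.
\]
By \eqref{est.weight}, the map $b\mapsto\bc(b)$ is bounded on $\{|b|\le\kappa\}$ and continuous for local convergence in measure. The expectations below therefore exist as Bochner integrals.

\begin{proposition}\label{prop.annealed}
Let $V$ be a complex matrix function on a flow, with $|V|\le\kappa$, and put $\beta(x)=V(\tau_x\omega)$. If the tilt $\QQ=q\,\PP$ has $\Ent(q)\le h$, then
\[
|\EE_\QQ\,\bc(\beta)|_1\le C(1+h),\qquad|\EE_\QQ\,\bc(\beta)|_2\le C\sqrt h .
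\]
\end{proposition}

\begin{proof}
Fix deterministic functions $\phi_j$ as in Lemma \ref{lem.bmo}, and let $Y(x,\omega)$ be the function built there from $\beta$. Then $Y(x,\omega)=X(\tau_x\omega)$ with $X=Y(0,\cdot)$. Since $\PP$ is invariant,
\[
\EE_\PP\,e^{c|X|}=\EE_\PP\fint_{B_R}e^{c|Y|}\le C .
\]
The entropy inequality $\EE_\QQ f\le\Ent(q)+\log\EE_\PP e^f$ gives $\EE_\QQ|X|\le C(1+h)$. By duality, the supremum of $|\EE_\QQ X|$ over all admissible $(\phi_j)$ equals $|\EE_\QQ\bc(\beta)|_1$. This proves the first estimate.

For the second, put $W_j(\omega)=(\Gamma_j*\sigma_j)(0)$. By \eqref{est.local}, $|W_j|\le C$, and $(\Gamma_j*\sigma_j)(z)=W_j(\tau_z\omega)$. Define the probability densities
\[
q_j(\omega)=\int\Gamma_j(z)\,q(\tau_{-z}\omega)\,dz,\qquad q_j^y=q_j\circ\tau_{-y}.
\]
By invariance and Jensen's inequality, $0\le\Ent(q_j^y)=\Ent(q_j)\le h$. Since $t_j^2+3t_j^2=t_{j-1}^2$, we have $\int q_j^y\,d\gamma_j(y)=q_{j-1}$. Moreover,
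\[
\EE_\QQ(\Gamma_j*\Gamma_j*\sigma_j)(y)=\int W_j\,q_j^y\,d\PP .
\]
Pinsker's inequality now gives
\begin{align*}
\Var_j\big(\EE_\QQ\,\Gamma_j*\Gamma_j*\sigma_j\big)
&\le C\int\norm{q_j^y-q_{j-1}}_{L^1(\PP)}^2\,d\gamma_j(y)\\
&\le C\iint q_j^y\log\frac{q_j^y}{q_{j-1}}\,d\PP\,d\gamma_j(y)
=C\big(\Ent(q_j)-\Ent(q_{j-1})\big).
\end{align*}
These increments are nonnegative, and their sum over $\Z$ is at most $h$.
\end{proof}

\subsection{Correctors of averages}
The last tool is an extrapolation inequality.

\begin{lemma}\label{lem.markov}
Let $\pi$ be an $\mathcal H$-valued polynomial of degree at most $m$, where $m\ge1$, and let $|\cdot|_*$ be a continuous seminorm on $\mathcal H$. Then
\[
|\pi(0)|_*\le2\max_{1\le\ell\le16m^4}|\pi(1/\ell)|_* .
\]
\end{lemma}

\begin{proof}
Let $S$ be the maximum of $|\pi|_*$ on $[0,1/(4m^2)]$. Markov's inequality says that a scalar polynomial $f$ of degree at most $m$ on an interval of length $L$ satisfies $\max|f'|\le2m^2L^{-1}\max|f|$. Applying it to linear functionals of $\pi$, we get $|\pi'|_*\le8m^4S$ on our interval. Every point of the interval is within $1/(16m^4)$ of a point $1/\ell$ with $4m^2\le\ell\le16m^4$. Hence $S\le\max_\ell|\pi(1/\ell)|_*+S/2$.
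\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sum}]
Put $R_0=\kappa^{-1/2}>1$, so that $R_0\kappa<1$. For any field $b$ with $|b|\le\kappa$, the operator in \eqref{eq.massive} with $a=I-zb$ is affine in $z$. It is invertible on a fixed weighted space for $z$ in a neighborhood of $\{|z|\le R_0\}$. So $z\mapsto\bc(zb)$ is holomorphic there, and
\begin{equation}\label{eq.series}
\bc(zb)=\sum_{m\ge0}z^m\,\bc_m(b,\dots,b).
\end{equation}
The multilinear maps $\bc_m$ are explicit. With $T_j=-(t_j^{-2}-\Delta)^{-1}\dv$, the corrector and flux components of $\bc_m(b_1,\dots,b_m)$, for $m\ge1$, are
\begin{equation}\label{eq.multilinear}
T_jF\quad\text{and}\quad\na T_jF-F,\qquad\text{where }F=b_1\na T_j\,b_2\cdots\na T_j\,b_m\xi .
\end{equation}
The term $\bc_0$ has components $(0,\xi)$, so both seminorms vanish on it.

Now let $b(x)=\EE_\QQ V(\tau_x\omega)$, with $|V|\le\kappa$ and $\Ent(q)\le h$. Let $\omega_1,\omega_2,\dots$ be independent with law $\QQ$, and put
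\[
\beta_i(x)=V(\tau_x\omega_i),\qquad\bar\beta_\ell=\frac1\ell\sum_{i=1}^\ell\beta_i .
\]
Fix $m\ge1$ and expand
\[
\EE\,\bc_m(\bar\beta_\ell,\dots,\bar\beta_\ell)=\ell^{-m}\sum_{i_1,\dots,i_m=1}^\ell\EE\,\bc_m(\beta_{i_1},\dots,\beta_{i_m}).
\]
Each summand depends only on the partition of $\{1,\dots,m\}$ that records which indices coincide. A partition with $r$ blocks occurs $\ell(\ell-1)\cdots(\ell-r+1)$ times. The expression is therefore $\pi_m(1/\ell)$ for a polynomial $\pi_m$ of degree less than $m$. Only the partition into singletons contributes to $\pi_m(0)$. For that partition, each of the independent fields occurs exactly once in \eqref{eq.multilinear}, as a multiplication operator between bounded linear maps. Integrating them out one at a time gives
\begin{equation}\label{eq.pizero}
\pi_m(0)=\EE\,\bc_m(\beta_1,\dots,\beta_m)=\bc_m(b,\dots,b).
\end{equation}

On the other hand, Cauchy's formula gives
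\[
\pi_m(1/\ell)=\frac1{2\pi\mathrm i}\oint_{|z|=R_0}\EE\,\bc(z\bar\beta_\ell)\,\frac{dz}{z^{m+1}} .
\]
For $|z|=R_0$, the field $z\bar\beta_\ell$ is generated on the product flow $\Omega^\ell$ by a function bounded by $\sqrt\kappa$. The tilt $\QQ^{\otimes\ell}$ has entropy at most $\ell h$. Proposition \ref{prop.annealed}, with $\sqrt\kappa$ in place of $\kappa$, yields
\[
|\pi_m(1/\ell)|_1\le CR_0^{-m}(1+\ell h),\qquad|\pi_m(1/\ell)|_2\le CR_0^{-m}\sqrt{\ell h}.
\]
Combining this with Lemma \ref{lem.markov}, \eqref{eq.pizero} and \eqref{eq.series} at $z=1$, we obtain
\begin{align*}
|\bc(b)|_1&\le C\sum_{m\ge1}R_0^{-m}(1+m^4h)\le C(1+h),\\
|\bc(b)|_2&\le C\sum_{m\ge1}R_0^{-m}m^2\sqrt h\le C\sqrt h .
\end{align*}
Summing over the basis vectors $\xi$ and letting $J$ increase to $\Z$ proves the theorem.
\end{proof}

\end{document}
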